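# A proof of the Feigenbaum scenario without parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Korneev *et al.* found numerically that a memristive Anishchenko–Astakhov oscillator passes to chaos through period doubling when only its initial state is changed. They located three doublings at one set of parameter values. We prove that the same equations have complete cascades of this kind. The result holds for a range of memristor characteristics that includes theirs, and for every sufficiently small inertia parameter $g$. The axis of initial memristor states then contains at least $\mathrm{const}/g$ disjoint windows, each of width of order $g^2$. In every window a stable cycle undergoes infinitely many supercritical doublings, which accumulate with the Feigenbaum constant. They are followed by strange attractors for a set of initial states of positive measure. We also show that weak memristor forgetting turns each window into a transient, and we find its duration.

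> An ideal memristor keeps a permanent record of the initial state of a circuit, and this record can act as a control parameter. Simulations show that it can drive a circuit through several period doublings. They cannot show that the doublings continue indefinitely or that their limiting ratio is universal. Here both facts are proved for a memristive self-oscillator with a slow feedback loop. In this regime the oscillator emits bursts separated by long quiet phases, and the map from one burst to the next converges, after rescaling, to the quadratic family.

## I. Introduction

Period-doubling cascades accumulate at the universal rate $\delta_F=4.669\ldots$ discovered by Feigenbaum and by Coullet and Tresser [1]. For one-dimensional maps this was proved by Lanford, Eckmann and Wittwer with computer assistance, and by Lyubich without it [2]. The theory was extended to strongly dissipative maps in Refs. [3,4]. Verifying its hypotheses for a given differential equation is a separate problem. Topological arguments give cascades without stability or scaling [5], while validated numerics certify finitely many doublings [6].

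Bifurcations without parameters are changes of behaviour along a manifold of equilibria or cycles [7]. Corinto and Forti [8] showed that in circuits with ideal memristors the initial state selects an invariant manifold, and that changing it can induce period doubling. Korneev *et al.* [9] reported this route to chaos in a memristive version of the Anishchenko–Astakhov oscillator [10], with a ratio $4.701$ computed from three doublings. To our knowledge, a complete cascade without parameters has not been proved for this circuit or a comparable one.

In the present paper we prove such cascades for the equations of Ref. [9]. The reduction by a first integral follows Ref. [8]. Rescaling a return map to the quadratic family is an idea from the theory of homoclinic tangencies [11]. The quiet phases are an instance of delayed loss of stability [12], and return maps for bursting were used, for example, in Ref. [13]. The new steps are an explicit proof that the burst map has a quadratic fold, holomorphic estimates over the whole return, and a sign argument giving transversality in the initial memristor state.

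## II. Model and methods

### A. Memristor

The memristor state $s$ obeys $\dot s=x-\delta s$, where $x$ is the input and $\delta\ge0$ is the forgetting rate. Its dimensionless conductance is
$$m(s)=\frac{m_2-m_1}{2}\tanh\big(k(s^2-1)\big)+\frac{m_2+m_1}{2}.$$
We assume throughout that
$$m_1>0,\qquad k>0,\qquad \tfrac65\le m_2<2,\qquad m(0)\le\tfrac13. \tag{1}$$
Then $m$ increases with $|s|$ from $m(0)>0$ to $m_2$. It is holomorphic in a region $|\mathrm{Im}\,s|<\eta_0(1+|\mathrm{Re}\,s|)$, where $|m-m_2|+|m'|\le Ce^{-|s|}$. Put
$$z_*=\min\Big\{\frac{m(0)}2,\frac1{60}\Big\},\qquad \mathcal C=\Big\{c\neq0:\ m(c)\ln\frac{m(c)+2}{z_*}<2\Big\}.$$
By (1), $\mathcal C$ contains a punctured neighbourhood of $0$. On $\mathcal C$ we have $m<1/2$. The values $m_1=0.02$, $m_2=1.2$, $k=5$ of Ref. [9] satisfy (1), and for them $\mathcal C$ contains $0<|c|\le0.94$.

### B. Model under study

The oscillator is
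$$\dot x=(m(s)-z)x+y,\qquad \dot y=-x,\qquad \dot z=g\big(I(x)x^2-z\big),\qquad \dot s=x-\delta s, \tag{2}$$
where $I(x)=1$ for $x\ge0$ and $I(x)=0$ otherwise. The quantity $c=y+s$ satisfies $\dot c=-\delta s$. For $\delta=0$ the motion therefore stays on the *leaf* $c=y_0+s_0$ selected by the initial state.

Write $x=r\sin\varphi$, $y=r\cos\varphi$, and set
$$u=\ln r,\quad \sigma=\sin\varphi\cos\varphi,\quad S=I(\sin\varphi)\sin^2\varphi,\quad f=m(c-y),\quad \mu=m(c).$$
On a leaf, $\dot\varphi=D:=1+(f-z)\sigma$. Where $D\ne0$,
$$\frac{du}{d\varphi}=\frac{(f-z)\sin^2\varphi}{D},\qquad \frac{dz}{d\varphi}=\frac{g(r^2S-z)}{D}. \tag{3}$$
In this form the nonsmoothness is confined to a given function of the real variable $\varphi$. Solutions thus depend holomorphically on complex initial data and on $c$. We use the section $\Sigma=\{x=0,\ y<0\}$.

Below, $C$ and $\kappa$ are positive constants independent of $g$, and $L=\ln(1/g)$. The notation $p\asymp q$ means $C^{-1}\le p/q\le C$, and $o(1)$ refers to $g\to0$. Holomorphic estimates are differentiated by Cauchy's inequality on slightly smaller domains.

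## III. System with ideal memristor

Let $\alpha_1^0=3/4,\ \alpha_2^0=5/4,\dots\to1.4011\ldots$ be the doubling values of the map $X\mapsto\alpha-X^2$.

**Theorem 1.** *Assume (1) and $\delta=0$, and let $\mathcal K\subset\mathcal C$ be a compact interval. For all sufficiently small $g>0$, every point of $\mathcal K$ lies within $Cg$ of a point $c^0$ with the following property. There is $\ell\asymp g^2\operatorname{sign}c^0$ such that, on the leaves*
$$y_0+s_0=c^0-\ell\alpha,\qquad 0\le\alpha\le 8/5,$$
*system (2) behaves as follows.*

*(i) There are values $0<\alpha_1<\alpha_2<\dots\to\alpha_\infty$. For $\alpha<\alpha_1$ the leaf contains an attracting cycle with one burst per period. At $\alpha_n$ the current cycle undergoes a nondegenerate supercritical period doubling. The new cycle has $2^n$ bursts per period and is attracting in its leaf for $\alpha_n<\alpha<\alpha_{n+1}$.*

*(ii) The values satisfy*
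$$\lim_{n\to\infty}\frac{\alpha_n-\alpha_{n-1}}{\alpha_{n+1}-\alpha_n}=\delta_F,\qquad \sup_n|\alpha_n-\alpha_n^0|=o(1).$$

*(iii) At $\alpha_\infty$ the return map has a Cantor attractor on which it acts as the dyadic adding machine.*

*(iv) For a set of $\alpha>\alpha_\infty$ of positive Lebesgue measure, the return map has a strange attractor carrying an ergodic Sinai–Ruelle–Bowen (SRB) measure with a positive Lyapunov exponent.*

In particular, $\mathcal K$ contains at least $\kappa/g$ disjoint windows. All of them occur at the same values of $m_1,m_2,k,g$.

The trajectories alternate between bursts of amplitude $\sim g^{-1/2}$ and quiet phases of duration $\sim1/g$. The peak of $z$ in a burst has a quadratic maximum as a function of the incoming amplitude (Secs. A and B). The quiet phase magnifies changes of this peak by a factor $\sim1/g$ and contracts the other direction (Sec. C). Together these effects produce the quadratic family (Secs. D and E).

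### A. The limiting burst

Put $q=gr^2$ and $a=m_2-z$. Dropping the terms $f-m_2$ and $gz$ gives $\dot\varphi=1+a\sigma$ and
$$\frac{dq}{d\varphi}=\frac{2aq\sin^2\varphi}{1+a\sigma},\qquad \frac{da}{d\varphi}=-\frac{qS}{1+a\sigma}. \tag{4}$$
Let $v=a^2$ and $E=v+q$. While $x>0$, $E$ is constant. During a half-turn with $x<0$ and $0<a<2$, $a$ is constant and $q$ is multiplied by $e^{j(v)}$, where
$$j(v)=2\pi\sqrt{\frac v{4-v}}.$$
A point of $\Sigma$ therefore enters the next half-turn with $x>0$ at the value $E=G:=v+qe^{j(v)}$. We shall use
$$j'=\frac{4\pi}{\sqrt v\,(4-v)^{3/2}}\ge j'(1)>2.418,\qquad \frac{j''}{j'^2}=\frac{(v-1)\sqrt{4-v}}{2\pi\sqrt v}<0.21. \tag{5}$$
The last bound follows from $(v-1)(4-v)\le9/4$ and $(v-1)/v\le3/4$. Finally, let $\rho(W)=2/(W+\sqrt{W^2-4})$ be the smaller root of $\rho+1/\rho=W$.

**Lemma 1.** *Let $b=A^2\in[7/5,4)$ with $A>0$, and let $d=\min(1,4-b)$.*

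*(a) On the domain $|E-b|+|q|\le0.9d$ of the complexified section $\Sigma$, the backward limit $B=\lim v$ exists and is holomorphic. Each backward half-turn multiplies $|q|$ by less than $0.0931$. The level $B=b$ is a graph $E=E_b(q)$ over $|q|\le0.8d$, and $\partial_EB\ne0$ on it for $0\le q\le d/2$.*

*(b) On this graph $G$ has exactly one critical point $q_c\in(0,d/2)$, a nondegenerate maximum. If $\Phi(A)^2$ denotes its value, then $\Phi>4$ and $0<\Phi'\le4\Phi^2$.*

*(c) After the half-turn with $x<0$, the trajectory from this point stays in $0<\varphi<3\pi/8$ (mod $2\pi$). Along it $q\to0$, $a\to-\Phi$ and $\tan\varphi\to\rho(\Phi)<0.27$.*

*Proof.* (a) Suppose $v$ lies in the disc with diameter $[1/2,4]$. Then $a=\sqrt v$ lies in the disc with diameter $[2^{-1/2},2]$, and $1/a+\sigma$ lies in the disc with diameter $[0,\sqrt2+\sigma]$. Hence $\mathrm{Re}\,(1/a+\sigma)^{-1}\ge(\sqrt2+\sigma)^{-1}$. So the real part of $d\ln q/d\varphi$ is at least its value at $v=1/2$. Backward in time $|q|$ decreases, and each half-turn multiplies it by at most $e^{-j(1/2)}<0.0931$.

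Let $q_1,q_2,\dots$ be the values after successive backward half-turns, starting from $(E,q)$. Since $E$ changes only in the even ones, $v$ stays within $|q|$ of the initial $E$. It therefore never leaves the disc, and
$$B=E-\Theta,\qquad \Theta=q_1-q_2+q_3-\cdots,\qquad|\Theta|\le0.103|q|.$$
For real data with $q>0$ we have $\Theta>0$. Rouché's theorem on $|E-b|=d/12$ gives the graph, with $|E_b-b|\le d/12$.

Apply Cauchy's formula on $|\zeta|=R=0.8d$, using $\oint|\zeta-q|^{-2}|d\zeta|=2\pi R/(R^2-q^2)$. For $0\le q\le d/2$ this gives
$$|E_b'|\le\frac{0.8}{12\cdot0.39}<0.171,\qquad |E_b''|\le\frac{2\cdot0.171}{0.3d}=\frac{1.14}d .$$
Cauchy's inequality in $E$, with radius $0.4d-d/12$, gives $|\Theta_E|<1/6$.

(b) Let $0\le q\le d/2$ and $\gamma=-dv/dq=1-E_b'\in(0.829,1.171)$. We have $v\ge b-d/2\ge0.9$. Also $j'>2.418/d$, by (5) if $d=1$ and because $4-v\le1.5d$ otherwise. Along the graph,
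$$G'=e^j-\gamma(1+qj'e^j).$$
This is positive at $q=0$. It is negative at $q=d/2$, where $\gamma qj'>1$. At any zero, $\gamma qj'=1-\gamma e^{-j}<1$, and
$$\gamma e^{-j}G''=E_b''-\gamma^2j'\Big[2-\gamma qj'\Big(1+\frac{j''}{j'^2}\Big)\Big]\le\frac{1.14-0.829^2\cdot2.418\cdot0.79}{d}<0 .$$
So the critical point is unique and nondegenerate, and it is analytic in $b$.

Now evaluate $G$ at $q=0.4d$. For $d=1$ we get $G\ge1+0.4e^{j(1)}>16$. For $d<1$ we get $G\ge0.4d\,e^{8/\sqrt d}\ge0.4e^8$. Hence $\Phi>4$.

At $q_c$ we have $q_cj'=1/\gamma-e^{-j}>0.8$, so $\Phi^2\ge0.8e^j/j'$. By (5), both $e^j/j'$ and $e^j/j'^3$ increase with $v$. Their values at $v=9/4$ and $v=0.9$, respectively, give
$$\Phi>8\ \text{ if } v\ge9/4,\qquad j'<\Phi\ \text{ always}. \tag{6}$$
At the critical point $G_E=1+qj'e^j=e^j/\gamma$. Therefore
$$0<\frac{d\Phi^2}{db}=\frac{e^j}{\gamma(1-\Theta_E)}\le1.5e^j\le2j'\Phi^2 .$$
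Since $A<2$, (6) gives $0<\Phi'\le4\Phi^2$.

(c) Reset $\varphi=0$ at the start of the half-turn with $x>0$, and put $w=-a$. Then $w$ increases from $-\sqrt v$, $q=\Phi^2-w^2$, and
$$\frac{(1-w\sigma)\,dw}{\Phi^2-w^2}=\sin^2\varphi\,d\varphi .$$
Suppose $\varphi$ reaches $3\pi/8$. At the first such moment $\dot\varphi\ge0$, so $w\le2\sqrt2$. The right side integrates to $3\pi/16-\sqrt2/8>0.41$. The left side integrates to at most
$$\frac{\sqrt v+v/4}{\Phi^2-v}+\int_0^{2\sqrt2}\frac{dw}{16-w^2}<0.15+0.23,$$
where we used $\Phi>4$ for $v\le 9/4$ and (6) otherwise. This is a contradiction.

Since $\dot\varphi\ge1-\Phi\varphi$, the angle eventually stays away from $0$. Then $\dot w=q\sin^2\varphi$ forces $w\to\Phi$. The limiting equation $\dot\varphi=1-\Phi\sigma$ has a single zero in $(0,3\pi/8]$. This zero is attracting and satisfies $\tan\varphi=\rho(\Phi)$. ∎

### B. The burst for small $g$

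Enlarge $\mathcal K$ slightly within $\mathcal C$. Let $\mathcal Z=[z_0,z_*]$, where the small constant $z_0>0$ is chosen in Sec. D. For $z\in\mathcal Z$ we have $(m_2-z)^2\ge(71/60)^2>7/5$, so Lemma 1 applies uniformly.

Let $M=\lceil KL\rceil$, with $K$ a large constant. The *burst map* starts at $(u,z)\in\Sigma$, makes $M$ full turns and one half-turn with $x<0$, and continues to $\Sigma_+=\{y=g^{10},\ x>0\}$. Its outputs are $z_+$ and $\rho_+=x/y$.

**Lemma 2.** *There are $\eta>0$ and a continuous function $u^0$ on $\mathcal Z\times\mathcal K$, with $-CL\le u^0\le-10L$, such that the burst map is holomorphic and bounded on each polydisc*
$$\Pi:\quad|u-u^0(\bar z,\bar c)|<\eta,\qquad|z-\bar z|,\ |c-\bar c|<\eta^2/L ,$$
*where $(\bar z,\bar c)\in\mathcal Z\times\mathcal K$. On $\Pi$ the following hold.*

*(a) As a function of $u$, $z_+$ has a unique critical point $u_*(z,c)$. For real $(z,c)$ this point is real and $-\partial_u^2z_+\asymp1$ there. The critical value is*
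$$Z(z,c)=m_2+\Phi(m_2-z)+O(g^{1/2}).$$
*Consequently $Z_z=-\Phi'+o(1)$, $Z_c=o(1)$ and $\nabla u_*=O(L)$.*

*(b) $\rho_+=\rho(z_+-\mu)+O(g)$. For real data, $D\asymp g$ at $\Sigma_+$.*

*(c) The integral $\int(f-z-g)\,dt$ over the burst is holomorphic and $O(L)$.*

*Proof. Step 1: a real orbit.* Put $b=(m_2-\bar z)^2$. Integrate (3) backward for $M$ turns from the critical point of Lemma 1. While $0<z<1.1$, $D$ is bounded below and $u$ changes by $O(1)$ per turn. Over one turn $\int|f-m_2|\,d\varphi=O(1/(1+r))$. In the variables $(q,a)$, one turn of (3) thus differs from one turn of (4) by $O(g+q/(1+r))=O(g(1+r))$. The function $B$ changes by the same order.

As long as $B=b+o(1)$, each backward turn decreases $u$ by a definite amount. Indeed, if $q$ is below a small constant, then $z\le3m(0)/4$ throughout the turn, so $f-z\ge m(0)/4$. Otherwise the turn is $O(g^{1/2})$-close to that of (4), and Lemma 1(a) applies.

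By induction, the amplitudes $r_i$ decrease geometrically from $O(g^{-1/2})$, and the total change of $B$ is $O(\sum g(1+r_i))=O(g^{1/2})$. For large $K$ the orbit ends at a value $u^0\in[-CL,-10L]$, with $z=\bar z+O(g^{1/2})$.

*Step 2: complex perturbations.* Follow this orbit forward, with the angle relabelled so that $0\le\varphi\le\varphi_M=2\pi M$. Along it put $\chi=|y|e^{-|y|/2}$ and $\psi=g(1+r^2)$. Geometric growth gives
$$\int\chi\,d\varphi\le C\sum\min(r_i,1/r_i)\le C,\qquad \int(\varphi_M+1-\varphi)\psi\,d\varphi\le C .$$
Small complex deviations keep $c-y$ in the domain of holomorphy of $m$. By (3) they satisfy
$$|\Delta u|'\le C\chi|\Delta u|+C(|\Delta z|+|\Delta c|),\qquad|\Delta z|'\le C\psi(|\Delta u|+|\Delta z|+|\Delta c|).$$
Hence $N=|\Delta u|+C(\varphi_M+1-\varphi)(|\Delta z|+|\Delta c|)$ obeys
$$N'\le\big[C\chi+C^2(\varphi_M+1-\varphi)\psi\big]N .$$
It follows that $N=O(\eta)$ for data in $\Pi$, and the $M$-turn map is holomorphic there.

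The estimate for $B$ in Step 1 applies to these solutions too, so at the end $B=(m_2-z)^2+O(g^{1/2})$. By Liouville's formula the Jacobian of the $M$-turn map is $\exp\int O(\chi+\psi)\,d\varphi$, whose modulus is bounded above and below. In the end coordinates $(\ln q,B)$ we have
$$\partial_uB=O(g^{1/2}),\qquad \partial_zB=-2(m_2-z)+o(1),\qquad \partial_z\ln q=O(L).$$
Therefore $|\partial_u\ln q|\asymp1$.

*Step 3: the peak and the decay.* The half-turn with $x<0$ differs from that of (4) by $O(g^{1/2})$. By Lemma 1(c), a bounded further time brings the real orbit to $\sqrt g\,y=\eta_1$, a small constant, with $\rho=x/y<0.28$ and $z-m_2>3.95$. On this segment $f-m_2$ is exponentially small. The passage is thus a regular perturbation of the limiting flow on a fixed complex neighbourhood.

From there we use the real variable $\vartheta=-\ln y$:
$$\frac{d\rho}{d\vartheta}=\omega:=\frac1\rho+\rho-z+f,\qquad\frac{dz}{d\vartheta}=g\Big(\rho y^2-\frac z\rho\Big).$$
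The range of $\vartheta$ has length $O(L)$, and $\int g(1+y^2)\,d\vartheta=O(1)$. On the real orbit $z-f>3.9$, so $\rho$ stays in an interval $[\kappa,0.3]$. Near this interval $\mathrm{Re}\,\partial_\rho\omega\le-5$. Gronwall's inequality then gives holomorphy and boundedness on a fixed complex neighbourhood of the data. This also proves (c).

Next,
$$\frac{d\omega}{d\vartheta}=-(\rho^{-2}-1)\omega+\frac{gz}\rho-g\rho y^2+y\,m'(c-y).$$
For $y\le g^2$ the forcing is $gz/\rho+O(g^2)$. So at $y=g^{10}$ we have $\omega=O(g)$, and $\omega\asymp g$ for real data. Since $D=\rho\omega/(1+\rho^2)$, this proves (b).

For $x>0$,
$$\frac d{dt}\big[(z-m_2)^2+gr^2\big]=2g(f-m_2)x^2-2gz(z-m_2)=O(g).$$
Hence $z_+=m_2+\sqrt G+O(g^{1/2})$. By Step 2, $G$ is evaluated, up to an error $O(g^{1/2})$, on the level $B=(m_2-z)^2$. On that level $u$ is a local coordinate with bounded distortion. Statement (a) now follows from Lemma 1(b) and Rouché's theorem. ∎

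By uniqueness and the continuity of $u^0$, the local functions $u_*$ and $Z$ fit together on $\mathcal Z\times\mathcal K$.

### C. The quiet phase

Put $w=z-\mu$. Neglecting terms that vanish with $r$ gives the *linear passage*
$$D=1-w\sigma,\qquad\frac{dw}{d\varphi}=-\frac{gz}D,\qquad\frac{du}{d\varphi}=-\frac{w\sin^2\varphi}D. \tag{7}$$
Start it from real data on $\Sigma_+$ produced by Lemma 2, at the angle $\varphi_1=\arctan\rho_+<0.3$. Stop at $\varphi=n\pi$, with $n$ odd, and call the end values $(\hat u,\hat z)$. We consider only $n$ with $\hat z\ge z_0/2$, so the elapsed time and angle are $O(1/g)$. Put $h=\rho_+/z_+$.

**Lemma 3.** *(a) For (7),*
$$\partial_{z_+}\hat u=-\frac hg+O(1),\qquad\partial_{\rho_+}\hat u=O(1),\qquad\partial_\mu\hat u=\frac{\mathcal N}g,$$
$$\partial_{z_+}\hat z,\ \partial_{\rho_+}\hat z=O(e^{-\kappa/g}),\qquad\partial_\mu\hat z=\xi,$$
*where $\mathcal N\asymp1$ and $-\hat z\,\mathcal N-O(g)\le\xi\le1$.*

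*(b) Suppose also that $\hat u\le-10L+O(1)$. Then the passages for (3) and (7) are holomorphic on the polydisc of radius $g^{3/2}$ about $(z_+,\rho_+,c)$, and they differ there by $O(g^7)$. On this polydisc $\hat z$ varies by $O(g^{3/2})$, while $\hat u$ and $\int(f-z-g)\,dt$ vary by $O(g^{1/2})$.*

*Proof.* Along (7),
$$\dot D=gz\sigma-wD\cos2\varphi .$$
If $D\le1/2$, then $w\sigma\ge1/2$. Since $w>-1/2$, this forces $w\ge1$ and $z\sigma\ge1/2$. So $\dot D\ge g/2-CD$ there, and $D\ge\kappa g$ throughout. For $\varphi\le\pi/6$ the same equation gives $\dot D\le Cg-D/2$, so $D\le Cg$ on that interval.

(a) At fixed $\varphi$, first-order variations satisfy
$$\Delta w'=-\Lambda'\Delta w-\frac gD\Delta\mu,\qquad\Delta u'=-\frac{\sin^2\varphi}{D^2}\Delta w,\qquad\Lambda=\int_{\varphi_1}^\varphi\frac{g(1+\mu\sigma)}{D^2}\,d\varphi .$$
Here $\Lambda$ increases, and $\Lambda\ge\kappa(\varphi-\varphi_1)/g$ up to $\pi/6$.

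Let $\Delta\mu=0$. Then $\Delta\hat z=O(e^{-\kappa/g})\Delta w(\varphi_1)$. With $H=\sin^2\varphi/(1+\mu\sigma)$,
$$\Delta\hat u=\Delta u(\varphi_1)-\frac{\Delta w(\varphi_1)}g\int He^{-\Lambda}d\Lambda,\qquad\int He^{-\Lambda}d\Lambda=H(\varphi_1)+O(g).$$
Since $1+\mu\sigma=z\sigma+D$, we have $H(\varphi_1)=h+O(g)$. This gives the derivatives in $z_+$.

A unit shift of the initial angle gives $\Delta w(\varphi_1)=gz/D$ and $\Delta u(\varphi_1)=w\sin^2\varphi_1/D+O(1)$. The large terms cancel because $w(1+\mu\sigma)-z=-\mu D$. This gives the derivatives in $\rho_+$.

For the derivatives in $\mu$, put $p=-\partial_\mu w$. Then $p(\varphi_1)=1$ and $p'=-\Lambda'p+g/D$, so $e^{-\Lambda}\le p\le C$. Define the positive measure $d\nu=gpD^{-2}d\varphi$. Integrating the equation for $p$ shows that $\int(1+\mu\sigma)\,d\nu\le C$. Differentiating $du/d\varphi$ and $d\ln z/d\varphi=-g/D$ in $\mu$ gives
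$$\mathcal N=\int\sin^2\varphi\,d\nu,\qquad\xi=1-p(n\pi)=\hat z\int\sigma\,d\nu .$$
Thus $h-O(g)\le\mathcal N\le C$ and $\xi\le1$.

On a quarter-turn with $\sigma<0$ we have $D\ge3/4$, and $w$ and $p$ vary by $O(g)$. Freeze them. The reflection of the quarter-turn about its midpoint preserves $\sigma$ and exchanges $\sin^2\varphi$ with $\cos^2\varphi$. Hence, on this quarter-turn,
$$\int\sin^2\varphi\,d\nu=\tfrac12\int d\nu+O(g^2)\ge\int|\sigma|\,d\nu-O(g^2).$$
Summing over the $O(1/g)$ such quarter-turns gives $\int\sigma\,d\nu\ge-\mathcal N-O(g)$.

(b) On the real solution $\dot u=-w\sin^2\varphi$, so $u$ first decreases and then increases. Thus $r=O(g^{10})$ throughout. Denote this solution by the subscript $0$.

For complex data, first integrate along the segment from $\arctan\rho_+$ to $\varphi_1$. This changes $w$ by $O(g^{3/2})$ and $u$ by $O(g^{1/2})$. Then continue along the real axis. As long as $\Delta w=O(g^{3/2})$ and $|\Delta u|\le1$, we have $D/D_0=1+o(1)$, and the finite differences satisfy
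$$\Delta w'=-\frac{g(1+\mu_0\sigma)}{DD_0}\Delta w-\frac gD\Delta\mu+O(g^9),\qquad\Delta u'=-\frac{\sin^2\varphi}{DD_0}\Delta w+O(g^8).$$
The remainders come from the terms of (3) omitted in (7). The coefficient of $\Delta w$ in the first equation has real part at most $-g/(2D_0^2)$, and $\int g\,d\varphi/D_0=O(1)$. Therefore
$$\sup|\Delta w|+g\int\frac{|\Delta w|}{D_0^2}\,d\varphi\le C\big(|\Delta w(\varphi_1)|+|\Delta\mu|+g^8\big). \tag{8}$$
This keeps the solution in the assumed region and gives the bounds for $\hat z$ and $\hat u$. It also bounds the variation of $\int(f-z-g)\,dt=-\int(w+g)\,d\varphi/D+O(g^7)$.

Finally, apply the same estimate to solutions of (3) and (7) with equal complex data. The right side of (8) is then $O(g^8)$, so the two passages differ by $O(g^7)$. ∎

For data with $z_+=Z(z,c)$, Lemmas 1 and 2 give $h\le2/\Phi^2$, and hence $0<h\Phi'\le8$. If $\hat z\le z_*\le1/60$, Lemma 3(a) yields the transversality estimate
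$$T:=\mathcal N+h\Phi'\xi\ \ge\ \mathcal N\Big(1-\frac8{60}\Big)-O(g),\qquad\text{so}\quad T\asymp1. \tag{9}$$

### D. The return map

*Closing the critical orbit.* Start at $(u_*(z,c),z)$. Apply the burst map and then the linear passage to $\varphi=n\pi$.

The resulting $\hat z$ has an exponentially small derivative in $z$. Once it is below $z_*$, it decreases by $O(g)$ when $n$ increases by $2$. So the equation $\hat z=z$ has solutions $z=\zeta_n(c)$ that sweep $\mathcal Z$ in steps $O(g)$. Moreover, $\zeta_n'=\xi m'(c)+o(1)$.

Let $U_n(c)=\hat u-u_*$ at $z=\zeta_n(c)$. Lemmas 2 and 3(a) give
$$U_{n+2}-U_n=O(1),\qquad U_n'(c)=\frac{m'(c)\,(T+o(1))}g. \tag{10}$$

We show that $U_n$ changes sign as $n$ varies. Along (7), $V=r^2D$ satisfies $\dot V=-wV+gzxy$. Put $w_1=2-m(0)/2$. After $w$ falls below $w_1$, $D$ is bounded below and $d\ln V/dt=-w+O(g)$. Before that, $u$ decreases by at most $C_1/g$, with $C_1$ independent of $z_0$. Consequently
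$$gU_n=\frac12\Big[\mu\ln\frac{\mu+w_1}{\zeta_n}-(\mu+w_1-\zeta_n)\Big]-\lambda_n+O(gL),\qquad0\le\lambda_n\le C_1 .$$
At $\zeta_n=z_*$ we have $\mu+w_1-z_*\ge2$, so the bracket is negative by the definition of $\mathcal C$. Choose $z_0$ so small that the bracket exceeds $2C_1+1$ at $z_0$. Then $U_n\le-\kappa/g$ when $\zeta_n$ is near $z_*$, and $U_n\ge\kappa/g$ when $\zeta_n$ is near $z_0$.

For any given $\bar c$ in the original interval $\mathcal K$, the first part of (10) now gives an $n$ with $U_n(\bar c)=O(1)$ and $\zeta_n(\bar c)$ away from the ends of $\mathcal Z$. By (9) and the second part of (10), $U_n$ vanishes at a point $c^0=\bar c+O(g)$.

*Rescaling.* Fix this $n$, and put $z^0=\zeta_n(c^0)$. Let $\Delta u,\Delta z,\Delta c$ denote deviations from $(u_*(z^0,c^0),z^0,c^0)$. At this point put $\beta=-\frac12\partial_u^2z_+\asymp1$. For $\Delta u=O(g)$ and $\Delta z,\Delta c=O(g^2)$, Lemma 2 gives
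$$\Delta z_+=-\beta\,\Delta u^2-\Phi'\Delta z+o(g^2),\qquad\Delta\rho_+=O(g^2).$$

Lemma 3(b) applies, since $\hat u=u_*\le-10L+O(1)$. Its bounds show that linearizing the quiet phase on this scale causes errors $O(g^{3/2})$ in $\hat u$ and $O(g^{5/2})$ in $\hat z$. With $m'=m'(c^0)$, the true return map therefore satisfies
$$\Delta\hat u=\frac hg\big(\beta\,\Delta u^2+\Phi'\Delta z\big)+\frac{\mathcal Nm'}g\Delta c+o(g),\qquad\Delta\hat z=\xi m'\Delta c+o(g^2).$$
Substitute
$$\Delta u=-\frac{gX}{h\beta},\qquad\Delta z=\xi m'\Delta c-\frac{g^2Y}{h^2\beta\Phi'},\qquad\Delta c=-\ell\alpha,\qquad\ell=\frac{g^2}{h\beta Tm'} .$$
The return map becomes
$$F_\alpha(X,Y)=(\alpha-X^2+Y,\ 0)+o(1). \tag{11}$$
The remainder is holomorphic and tends to zero uniformly on each bounded set of $(\alpha,X,Y)\in\mathbb C^3$.

The flux through $\Sigma$ is $e^{2u}\,du\,dz$. By Liouville's formula, the Jacobian of $F_\alpha$ is
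$$\mathcal J=e^{2(u-\hat u)}\exp\int(f-z-g)\,dt .$$
Lemmas 2(c) and 3(b) give $\mathcal J=\mathcal J_0(1+o(1))$ on the same bounded sets, with a constant $\mathcal J_0>0$. By (11), $\mathcal J_0\to0$.

*Hénon form.* Write $F_\alpha=(\hat X,\hat Y)$. Since $\partial_Y\hat X\to1$, we can write $\hat Y=\Gamma(X,\hat X)$, with $\Gamma$ holomorphic and $\Gamma\to0$. Then $\mathcal J=-\partial_Y\hat X\,\partial_1\Gamma$, so $\partial_1\Gamma=-\mathcal J_0(1+o(1))$. Define
$$\mathsf y=\frac{\Gamma(0,X)-Y}{\mathcal J_0},\qquad\mathsf x=\mathsf y\circ F_\alpha=\frac{\Gamma(0,\hat X)-\Gamma(X,\hat X)}{\mathcal J_0}=X+o(1).$$
Bounded $(X,\mathsf y)$ implies $Y=o(1)$. Hence $(\mathsf x,\mathsf y)$ are holomorphic coordinates on any fixed polydisc, and in them
$$F_\alpha(\mathsf x,\mathsf y)=\big(\alpha-\mathsf x^2+o(1),\ \mathsf x\big). \tag{12}$$

### E. Proof of Theorem 1

For (i)–(iii) we use two published results.

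* De Carvalho, Lyubich and Martens [4] define an analytic doubling renormalization $\mathcal R$ on holomorphic maps $(\mathsf x,\mathsf y)\mapsto(P(\mathsf x)-\varepsilon(\mathsf x,\mathsf y),\mathsf x)$, with $P$ unimodal and $\varepsilon$ small. It has a hyperbolic fixed point. Its unstable manifold $W^u$ is the one-dimensional unstable manifold of the unimodal theory, with eigenvalue $\delta_F$. Maps on the stable manifold $W^s$ have a Cantor attractor on which they act as the adding machine.
* Lyubich [2] shows that the unimodal stable manifold is the hybrid class of the Feigenbaum map. Both the quadratic family and $W^u$ cross the real hybrid classes transversally, apart from the cusp class.

We recall how these results give the cascade. A fixed iterate of $\mathcal R$ takes the quadratic family to an arc crossing $W^s$ transversally near the fixed point. By (12), the same holds for $F_\alpha$ when $g$ is small. Call the crossing value $\alpha_\infty$. This proves (iii).

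By the inclination lemma, for a suitable constant $A_0\neq0$ the families $t\mapsto\mathcal R^nF_{\alpha_\infty+A_0\delta_F^{-n}t}$ converge to the linearizing parametrization of a piece of $W^u$. The convergence holds with derivatives and is uniform in small $g$. This piece contains two consecutive doublings with an attracting cycle between them. By transversality and hybrid equivalence to quadratic maps, both doublings are nondegenerate and supercritical.

This configuration persists under perturbation. It gives (i) for all $n\ge n_0$, with $n_0$ independent of $g$. It also gives $\alpha_\infty-\alpha_n\sim\mathrm{const}\cdot\delta_F^{-n}$, with bounds uniform in $g$. The first $n_0$ doublings persist from the quadratic family by the implicit function theorem. This proves (i) and (ii).

For (iv) we use the theorem of Wang and Young [14], which builds on Ref. [15]. Consider families of embeddings of a rectangle that converge in $C^3$, jointly with the parameter, to $(P_\alpha(X,Y),0)$. Assume the following.

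1. The ratio of the Jacobians at any two points is uniformly bounded.
2. At some $\alpha^\sharp$, $P_\alpha(\cdot,0)$ is a Misiurewicz map with negative Schwarzian derivative that sends the interval into its interior.
3. The critical value crosses the continuation of its orbit transversally as $\alpha$ varies.
4. $\partial_YP\ne0$ at the critical point.

Then every family close enough to the limit has a strange attractor with an ergodic SRB measure, for a positive-measure set of $\alpha$ near $\alpha^\sharp$.

Apply this to (11) on $|X|\le1.65$, $|Y|\le1/20$. The maps are embeddings because they are transition maps of a flow, and condition 1 was proved in Sec. D. Take $\alpha^\sharp=1.5436\ldots$, where the third image of $0$ is the positive, repelling fixed point. Condition 2 holds there. Condition 3 reads $1-2\alpha^\sharp+(1+4\alpha^\sharp)^{-1/2}\ne0$, which is true. Finally, $\partial_YP=1$. This proves (iv). ∎

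## IV. Impact of the memristor forgetting effect

For $\delta>0$ the leaves are no longer invariant. A drift across leaves was used in Ref. [16] to explain transient chaos in a memristive Chua circuit. Here the drift can be computed. Define the boxes
$$Q_\alpha=\Big\{|X|\le\tfrac12+\tfrac34\alpha,\ |Y|\le\tfrac1{20}\Big\},\qquad0\le\alpha\le\tfrac85 .$$
The limit map in (11) sends $Q_\alpha$ strictly into its interior. So does $F_\alpha$ for small $g$.

**Theorem 2.** *Fix a small $g$ and a window from Theorem 1. For all sufficiently small $\delta>0$, a trajectory starting in a box $Q_\alpha$ returns to the boxes after every burst until $\alpha$ exceeds $8/5$. The value of $\alpha$ increases at every return, so no trajectory stays in the boxes forever. The time needed to cross the whole window is*
$$\frac85\,\frac{\ell}{\delta\,c^0}\,(1+o(1))\asymp\frac{g^2}{\delta},$$
*where $o(1)$ tends to zero as first $\delta\to0$ and then $g\to0$.*

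*Proof.* The equations for $(x,y,z)$ are unchanged, and $\dot c=-\delta(c-y)$. The vector field is $C^1$ and the returns are transversal. At fixed $g$, the return map therefore changes by $O(\delta)$, and the boxes remain trapping.

One return takes a time $\tau\asymp1/g$. The amplitude grows and decays geometrically in the burst, and it is $O(g^{10})$ in the quiet phase. Hence $\int|y|\,dt=O(g^{-1/2})$. The change of $c$ in one return is thus
$$-\delta\,c^0\tau\,\big(1+O(g^{1/2})\big)+O(\delta^2),$$
where only the constant in the last term depends on $g$. Since $c=c^0-\ell\alpha$ and $\ell/c^0>0$, the value of $\alpha$ increases. Summing over the returns gives the crossing time. ∎

## V. Conclusions

The Feigenbaum scenario without parameters holds rigorously in the memristive Anishchenko–Astakhov oscillator. With all circuit parameters fixed, the initial state selects stable cycles with any number $2^n$ of bursts, the Feigenbaum attractor, or a strange attractor. The ratios of successive bifurcation intervals converge to $\delta_F$. This happens in at least $\mathrm{const}/g$ windows, and weak forgetting carries a trajectory across each of them in a time of order $g^2/\delta$.

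The result has two limitations. It covers the memristor of Ref. [9], but it gives no explicit threshold for $g$, and it does not certify the particular cascade computed there at $g=0.25$. It also describes only the trapping boxes, so other attractors may coexist on the same leaves.

## Data availability

No data were generated for this work.
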